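\documentclass{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fr}{\operatorname{frac}}

\title{Short Proofs for the Complexity of Difference Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Difference logic deals with Boolean combinations of inequalities $x+c\le y$.
Dabrowski, Jonsson, Ordyniak and Osipov proved that a system of two-variable
clauses with bounded coefficients over $n$ rational variables can be decided in
$2^{O(n\log\log n)}$ time. We give a short, self-contained proof. After a shift,
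few variables lie on a periodic set of walls. We guess these and place all other
variables in a single sweep. No recursion, gluing of solutions, or solver for
linear inequalities is needed. We also give short proofs of the two main
treewidth theorems of the same authors: membership in XP for incidence treewidth
and W[1]-hardness for primal treewidth.
\end{abstract}

\noindent{\bf Keywords:} Difference Logic, Exact Algorithms, Dynamic
Programming, Treewidth.

\section{Introduction}

This introduction has four parts. Section~\ref{sec:background} describes the
problem, Sections~\ref{sec:intro-time} and~\ref{sec:intro-param} present the
results and compare their proofs with earlier ones, and
Section~\ref{sec:outline} gives the plan of the paper.

\subsection{Background}\label{sec:background}

An \emph{atom} is a condition $x-y\in I$, where $x,y$ are rational variables and
$I$ is an interval (open, closed or half-closed) with endpoints in
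$\mathbb Z\cup\{\pm\infty\}$. Conjunctions of atoms can be solved in polynomial
time~\cite{DMP}, but disjunctions make the problem NP-hard. A \emph{constraint}
is a disjunction of atoms, and its \emph{scope} is the set of its variables. An
instance $(V,C)$ of $\csp(\D)$ asks for a \emph{solution}, that is, a map
$f:V\to\mathbb Q$ satisfying every constraint in $C$.

In $\csp(\D_{a,k})$, every scope has at most $a$ variables and every finite
endpoint has absolute value at most $k$. In $\csp(\D^{\le}_{a,k})$, all
intervals are moreover closed. For example, $\csp(\D_{2,1})$ is Allen's interval
algebra for intervals of unit length.

Dabrowski, Jonsson, Ordyniak and Osipov~\cite{DJOO}, extending their
papers~\cite{KR,AAAI}, studied these problems systematically. Three of their
theorems have long proofs: an algorithm for $\csp(\D_{2,k})$, which we regard as
the main theorem, and two results on treewidth. We reprove all three in full and
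use no statement from~\cite{DJOO} in doing so. Theorem numbers and comparisons
refer to the arXiv version of~\cite{DJOO}; we have not compared it with the text
of the journal version.

\subsection{Time Complexity}\label{sec:intro-time}

The main theorem is the following, where $n=|V|$.

\begin{theorem}[{\cite[Theorem 13]{DJOO}}]\label{thm:main}
For every fixed $k$, $\csp(\D_{2,k})$ can be solved in $2^{O(n\log\log n)}$ time.
\end{theorem}

The only earlier proof known to us is by divide and conquer. It shows that a
solution splits the variables into three or five parts, and it has a recursive
procedure for each case. It also needs an enumeration of certificates for the
separators, a lemma for gluing solutions that interleave their fractional parts
differently, and an algorithm for instances of bounded span, which in turn calls
a solver for linear inequalities and disequalities.

Our proof replaces all of this by two observations. First, place a wall of width
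$k$ at every multiple of $k\lceil\log n\rceil$. Some translate of a solution has
at most $n/\log n$ variables on the walls, and their exact values can be
guessed. Second, visit the points between two consecutive walls in order of
their \emph{fractional} parts. A variable that has already been placed then
affects later ones only through its integer part, for which there are
$O(\log n)$ possibilities. Once the next wall is passed, even this can be
forgotten.

The ingredients have precedents. The small solution property
(Lemma~\ref{lem:grid}), the threshold $n/\log n$ and the use of sparse strips as
separators come from~\cite{DJOO}. Separating integer parts from the order of
fractional parts goes back to the regions of Alur and Dill~\cite{AD}. The first
observation is the shifting technique of Baker~\cite{Baker} and of Hochbaum and
Maass~\cite{HM}. Dynamic programs that scan the domain and merge
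indistinguishable values are known for channel assignment~\cite{CK},
homomorphisms to graphs of bounded clique-width~\cite{Wah} and ordering
constraints~\cite{EL}. The closest one is the left-to-right sweep of Fichte et
al.~\cite[Theorem 1]{FGJLV} for closed difference constraints, which relies on
solutions being integral. With strict inequalities, a left-to-right sweep must
distinguish about $kn$ positions in its window, and it gives only
$2^{O(n\log n)}$. Our contribution is the combination of walls with the
different scanning order.

\subsection{Parameterized Complexity}\label{sec:intro-param}

The \emph{primal graph} of an instance joins two variables when they share a
scope. The \emph{incidence graph} joins each constraint to the variables in its
scope. We prove the following.
\begin{enumerate}
\item $\csp(\D_{\infty,k})$ can be solved in $(nk)^{O(w)}$ time, where $w$ is
the treewidth of the incidence graph (Theorem~\ref{thm:xp};
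\cite[Theorem 22]{DJOO}).
\item $\csp(\D^{\le}_{2,1})$, and hence $\csp(\D_{2,1})$, is W[1]-hard
parameterized by the treewidth of the primal graph (Theorem~\ref{thm:w1};
\cite[Theorem 33 and Corollary 34]{DJOO}).
\end{enumerate}
The original proof of the first result is a dynamic program with seven kinds of
nodes. We use a compact form of the hidden variable encoding~\cite{BvB}, after
which the textbook algorithm~\cite{Freuder} applies. The original proof of the
second passes through Sidon sets, a multidimensional subset sum problem and
several gadgets. We reduce directly from \textsc{Clique} with one gadget, a path
of unit steps. Such paths also occur in~\cite{DJOO}, and Fichte et
al.~\cite{FGJLV} use them in a similar two-stage reduction for a maximization
problem. Our treewidth is linear in the clique size instead of quadratic, so the
exponent $O(w)$ in the first result is optimal under the Exponential Time
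Hypothesis (ETH).

\subsection{Outline}\label{sec:outline}

Sections~\ref{sec:prelim} and~\ref{sec:upper} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:lower} derives the ETH lower bounds for
binary constraints from one encoding, which is needed again later.
Sections~\ref{sec:xp} and~\ref{sec:w1} treat treewidth.
Section~\ref{sec:ternary} explains why we omit one lower bound stated
in~\cite{DJOO}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We assume that $n\ge2$, and that $k\ge1$ bounds the absolute values of all
finite endpoints. Logarithms are binary, $[d]=\{1,\dots,d\}$, and
$\fr(a)=a-\lfloor a\rfloor$. Running times omit factors polynomial in the input
size.

The \emph{type} of a rational number $u$ is the list of the signs of $u-c$ for
$c=-k,\dots,k$. It determines the type of $-u$. Whether an assignment satisfies
a constraint depends only on the types of the differences between the variables
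in the scope. We use two facts.
\begin{itemize}
\item[(T1)] All numbers greater than $k$ have the same type.
\item[(T2)] The type of $b-a$ is determined by
$\lfloor b\rfloor-\lfloor a\rfloor$ and the sign of $\fr(b)-\fr(a)$.
\end{itemize}
For (T2), note that these data either identify $b-a$ as an integer or identify
the two consecutive integers between which it lies.

A \emph{partial solution} is a map $h:\dom h\to\mathbb Q$ with
$\dom h\subseteq V$ that satisfies every constraint whose scope is contained in
$\dom h$.

\section{Upper Bounds on Time Complexity}\label{sec:upper}

We first restrict the values to a finite grid and then describe the sweep.

\subsection{Upper Bound for $\csp(\D)$}

\begin{lemma}\label{lem:grid}
Every satisfiable instance of $\csp(\D)$ has a solution whose values are
multiples of $1/n$ in $[0,(k+1)n)$.
\end{lemma}
\begin{proof}
Translate a solution so that its least value is $0$. While two consecutive
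values are more than $k+1$ apart, subtract $1$ from all values above that gap.
By (T1), no difference changes its type. Each step lowers the maximum by $1$, so
the process ends, and then all values lie in $[0,(k+1)(n-1)]$. Now keep the
integer parts and replace the distinct fractional parts, in increasing order, by
$0,1/n,2/n,\dots$. By (T2), no difference changes its type.
\end{proof}

Trying all assignments into these $(k+1)n^2$ points gives the general bound
of~\cite{DJOO}.

\begin{corollary}
$\csp(\D)$ can be solved in $2^{O(n(\log n+\log k))}$ time.
\end{corollary}

\subsection{Upper Bound for $\csp(\D_{2,k})$}

Fix an instance $(V,C)$ of $\csp(\D_{2,k})$. Put $\ell=\lceil\log n\rceil$ and
$L=k\ell$, and let $G$ consist of the $3kn^2$ multiples of $1/n$ in $[0,3kn)$.

\subsubsection{Walls and Rooms}

For $q=0,1,\dots$, the points of $G$ in $[qL,qL+k)$ are \emph{wall points}, and
those in $[qL+k,(q+1)L)$ form \emph{room} $q$. Points in different rooms are
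more than $k$ apart.

\begin{lemma}\label{lem:shift}
If $(V,C)$ is satisfiable, then it has a solution $V\to G$ that maps at most
$n/\ell$ variables to wall points.
\end{lemma}
\begin{proof}
Take $f$ from Lemma~\ref{lem:grid}. The $\ell$ translates $f+ik$, $0\le i<\ell$,
are solutions, and their values lie in $G$ because $(k+1)n+\ell k\le3kn$. A
point $a\in G$ is a wall point exactly when $\ell$ divides $\lfloor a/k\rfloor$.
Hence each variable is mapped to a wall point by exactly one translate, and some
translate does this for at most $n/\ell$ variables.
\end{proof}

\subsubsection{Columns and Labels}

Partition each room into \emph{columns} by grouping together the points with the
same fractional part. List all columns as $K_1,\dots,K_m$, taking the rooms from
left to right and the columns of each room by increasing fractional part. For
$a\in K_1\cup\dots\cup K_t$, define the \emph{$t$-label}
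\[
\lambda_t(a)=
\begin{cases}
\lfloor a\rfloor & \text{if $a$ lies in the same room as $K_t$,}\\
\mathsf{far} & \text{otherwise.}
\end{cases}
\]
A room has at most $L-k$ integer parts. So every column has at most $L-1$
points, and for each $t$ there are at most $L$ labels.

\begin{lemma}\label{lem:label}
If $\lambda_t(a)=\lambda_t(a')$ and $b\in K_s$ with $s>t$, then $b-a$ and $b-a'$
have the same type.
\end{lemma}
\begin{proof}
Since the labels agree, either $a$ and $a'$ both lie in rooms to the left of the
room of $b$, or all three points lie in the room of $K_t$. In the first case
(T1) applies. In the second, $\lfloor a\rfloor=\lfloor a'\rfloor$ and
$\fr(a),\fr(a')<\fr(b)$, so (T2) applies.
\end{proof}

\subsubsection{The Sweep}

For every partial solution $g$ that has at most $n/\ell$ variables and uses only
wall points, the algorithm does the following.
\begin{enumerate}
\item Set $F_0=\{g\}$.
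\item For $t=1,\dots,m$:
\begin{enumerate}
\item Extend the members of $F_{t-1}$ in all possible ways by giving values in
$K_t$ to zero or more unassigned variables. Let $E_t$ consist of the extensions
that are partial solutions.
\item The \emph{signature} of $h\in E_t$ is the map $x\mapsto\lambda_t(h(x))$ on
$\dom h\setminus\dom g$. Form $F_t$ by keeping one member of $E_t$ for each
signature that occurs.
\end{enumerate}
\item Accept if some member of $F_m$ is defined on all of $V$.
\end{enumerate}
It rejects if no $g$ leads to acceptance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm accepts only if it has found a solution. Conversely, suppose that
the instance is satisfiable. For $f:V\to G$, let $f_t$ be the restriction of $f$
to the variables whose values are wall points or lie in $K_1\cup\dots\cup K_t$.
Take $f$ from Lemma~\ref{lem:shift} and consider the run with $g=f_0$. We show
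by induction that \emph{for every $t$, some solution $f:V\to G$ satisfies
$f_t\in F_t$}. For $t=m$ this says that the algorithm accepts.

The case $t=0$ is clear. Let $f$ be a solution with $f_{t-1}\in F_{t-1}$. Then
$f_t\in E_t$, so $F_t$ contains some $h$ with the same signature, and hence the
same domain, as $f_t$. Let $f'$ equal $h$ on $\dom h$ and $f$ elsewhere. Then
$f'_t=h\in F_t$, and it remains to check that $f'$ is a solution.

A constraint whose scope is contained in $\dom h$ is satisfied because $h$
satisfies it. One whose scope is disjoint from $\dom h$ is satisfied because $f$
satisfies it. Any other constraint has scope $\{x,y\}$ with $x\in\dom h$ and
$y\notin\dom h$, so $f'(y)=f(y)$ lies in a column after $K_t$. If $x\in\dom g$,
then $f'(x)=f(x)$. Otherwise $f'(x)$ and $f(x)$ have the same $t$-label, and
Lemma~\ref{lem:label} applies. In both cases $f'(y)-f'(x)$ has the same type as
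$f(y)-f(x)$, so the constraint is satisfied.

\paragraph{Time complexity.}
Since $n^{1/\ell}\le2$, there are at most $2^n(3kn^2)^{n/\ell}\le(24k)^n$
candidates for $g$. Each needs $m\le3kn^2$ rounds. The members of $F_{t-1}$ have
distinct signatures, so an extension tried in round $t$ is determined by
specifying one of the following for each variable outside $\dom g$: its
$(t-1)$-label, its new value in $K_t$, or that it stays unassigned. Thus at most
$(L+(L-1)+1)^n=(2L)^n$ extensions are tried. Each is checked in polynomial time,
and repeated signatures are removed by sorting. The total time is
\[
(24k)^n(2L)^n=\bigl(48k^2\lceil\log n\rceil\bigr)^n=2^{O(n\log\log n)}.\qedhere
\]
\end{proof}

\section{Lower Bounds on Time Complexity}\label{sec:lower}

A \emph{finite instance} consists of integers $p\ge2$ and $d$, and a relation
$R_{ij}\subseteq[d]^2$ for all distinct $i,j\in[p]$. It asks for
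$u_1,\dots,u_p\in[d]$ with $(u_i,u_j)\in R_{ij}$ for all $i\ne j$. We assume
that the relations are non-empty, since otherwise the answer is no. The
following encoding is essentially the one in~\cite[Theorem 17]{DJOO}.

\begin{lemma}\label{lem:encode}
A finite instance can be turned, in time polynomial in $p$ and $d$, into an
equivalent instance of $\csp(\D^{\le}_{2,d^2})$ with $2p+1$ variables in which
every constraint has the form $y-x\in S$ with $S\subseteq\{0,1,\dots,d^2\}$.
\end{lemma}
\begin{proof}
Put $R_{ii}=\{(u,u):u\in[d]\}$. Use variables $z,x_1,\dots,x_p,y_1,\dots,y_p$
and, for all $i,j\in[p]$, the constraints
\[
x_i-z\in[d],\qquad y_i-z\in\{du:u\in[d]\},\qquad
y_i-x_j\in\{du-v:(u,v)\in R_{ij}\}.
\]
The first two say that $x_i=z+v_i$ and $y_i=z+du_i$ with $u_i,v_i\in[d]$. The
map $(u,v)\mapsto du-v$ is injective on $[d]^2$, so the third says that
$(u_i,v_j)\in R_{ij}$. For $i=j$ this means $u_i=v_i$, and the remaining
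conditions are those of the finite instance.
\end{proof}

The ETH asserts that, for some $\delta>0$, \textsc{3-Sat} on $n$ variables has
no $2^{\delta n}$-time algorithm. It implies that, for some $\varepsilon>0$,
\textsc{3-Colourability} on $N$ vertices has no $2^{\varepsilon N}$-time
algorithm~\cite{IPZ}. We group vertices as in~\cite{LMS,Traxler}.

\begin{theorem}[{\cite[Theorems 17 and 19]{DJOO}}]
Assume the ETH. Then $\csp(\D^{\le}_{2,\infty})$ cannot be solved in
$2^{o(n(\log n+\log k))}$ time, and for every $c>1$ there is a $k$ such that
$\csp(\D^{\le}_{2,k})$ cannot be solved in $c^n$ time.
\end{theorem}
\begin{proof}
Split the vertices of an $N$-vertex graph into $p=\lceil N/r\rceil\ge2$ groups
of size $r$, padding with isolated vertices. Number the $d=3^r$ colourings of
each group, and let $R_{ij}$ contain the pairs that properly colour the union of
groups $i$ and $j$. Lemma~\ref{lem:encode} gives an instance with $n\le2N/r+3$
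and $k=9^r$ that is satisfiable exactly when the graph is 3-colourable. For the
first claim take $r=\lceil\log N\rceil$, so that $n(\log n+\log k)=O(N)$. For
the second take a constant $r$ with $c^{2/r}<2^\varepsilon$. In both cases the
reduction takes polynomial time.
\end{proof}

\section{Parameterized Upper Bounds}\label{sec:xp}

We use the fact that, for an $N$-vertex graph of treewidth $w$, a tree
decomposition of width at most $5w+4$ can be found in $2^{O(w)}N$
time~\cite{BDDFLP}.

\begin{theorem}\label{thm:xp}
$\csp(\D_{\infty,k})$ can be solved in $(nk)^{O(w)}$ time, where $w$ is the
treewidth of the incidence graph.
\end{theorem}
\begin{proof}
Let $P$ be the set of $(k+1)n^2$ points from Lemma~\ref{lem:grid}. We give each
vertex of the incidence graph a \emph{state}. The state of a variable is a point
of $P$. The state of a constraint $c$ is a tuple $(x,a,y,b)$ with $a,b\in P$
such that $c$ has an atom $x-y\in I$ with $a-b\in I$. The edge between $c$ and a
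variable $v$ is \emph{respected} if $v$ has state $a$ in case $v=x$, and state
$b$ in case $v=y$. A constraint holds exactly when one of its atoms does, so
there is a solution $V\to P$ if and only if states can be chosen to respect all
edges.

Each vertex has at most $n^2|P|^2=(nk)^{O(1)}$ states. Process a rooted tree
decomposition of width $O(w)$ from the leaves upwards. At each bag, list the
choices of states for its vertices that respect all edges inside the bag and,
for each child, agree on the shared vertices with some choice listed there.
Every edge lies in a bag and the bags containing a vertex form a subtree, so all
edges can be respected exactly when the list at the root is non-empty. Each list
has $(nk)^{O(w)}$ entries.
\end{proof}

\section{Parameterized Lower Bounds}\label{sec:w1}

Deciding whether a $d$-vertex graph has a clique of size $p$ is W[1]-hard with
parameter $p$~\cite{DF}. Under the ETH it cannot be done in $F(p)\,d^{o(p)}$
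time for any computable function $F$~\cite{CHKX}.

\begin{theorem}\label{thm:w1}
$\csp(\D^{\le}_{2,1})$ is W[1]-hard parameterized by the treewidth $w$ of the
primal graph. Under the ETH it cannot be solved in $F(w)\,n^{o(w)}$ time for any
computable function $F$.
\end{theorem}
\begin{proof}
Given a graph on $[d]$ and $p\ge2$, let every $R_{ij}$ be its adjacency
relation. The solutions of this finite instance are the ordered $p$-cliques.
Apply Lemma~\ref{lem:encode} and put $M=d^2$. Replace each constraint $y-x\in S$
by fresh variables $r_0,\dots,r_M$ and the constraints
\begin{align*}
&r_0=x,\qquad r_{t+1}-r_t=1\quad(0\le t<M),\qquad r_0\le y\le r_M,\\
&y-r_t\le-1\ \lor\ y-r_t\ge1\ \lor\ y=r_t
  &&(t\in S),\\
&y-r_t\le-1\ \lor\ y-r_t\ge1
  &&(t\in\{0,\dots,M\}\setminus S).
\end{align*}
They all belong to $\D^{\le}_{2,1}$. If $y-x\in S$, then $r_t=x+t$ satisfies
them. Conversely, they force $r_t=x+t$ for all $t$ and $0\le y-x\le M$. For
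$t=\lfloor y-x\rfloor$ we then have $0\le y-r_t<1$, which is allowed only if
$t\in S$ and $y=r_t$. Hence $y-x\in S$.

The new instance is therefore equivalent to the old one, and its size is
polynomial in $p$ and $d$. Deleting the $2p+1$ old variables from its primal
graph leaves disjoint paths. Adding these variables to every bag of a width-one
decomposition of the paths shows that $w\le2p+2$. Both claims follow.
\end{proof}

\section{Ternary Constraints}\label{sec:ternary}

Theorem 16 of~\cite{DJOO} states that, under the ETH, $\csp(\D^{\le}_{3,1})$ has
no $2^{o(n\log n)}$-time algorithm. The reduction given there spends
$\Theta(r^2)$ variables on an instance with $r$ rows, which is too many for this
conclusion. In fact, the statement can hold only if the ETH is false. To see
this, we extend the algorithm for $\csp(\D_{3,0})$ in~\cite{EL} by a window like
the one in~\cite{FGJLV}.

\begin{proposition}
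For every fixed $k$, $\csp(\D^{\le}_{3,k})$ can be solved in $2^{O(n)}$ time.
\end{proposition}
\begin{proof}
Rounding all values down preserves every inequality $x-y\le c$ with
$c\in\mathbb Z$. By Lemma~\ref{lem:grid}, it thus suffices to consider maps
$f:V\to\{0,\dots,M\}$, where $M=(k+1)n$. The \emph{view} $\sigma_t$ of $f$ maps
$x$ to the point of $[-k-1,k+1]$ nearest to $f(x)-t$. Write each scope as a
triple, repeating variables if necessary. Call a map
$\sigma:V\to\{-k-1,\dots,k+1\}$ \emph{good} if it satisfies every constraint on
whose triple it has median $0$.

The view $\sigma_t$ has median $0$ on a triple exactly when $f$ has median $t$
on it. In that case at most one entry lies on each side of $t$. So a difference
that changes in passing from $f$ to $\sigma_t$ keeps its sign and exceeds $k$ in
absolute value both before and after. Hence $f$ is a solution if and only if
$\sigma_0,\dots,\sigma_M$ are all good.

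A sequence of maps $\sigma_0,\dots,\sigma_M:V\to\{-k-1,\dots,k+1\}$ consists of
the views of some $f$ if and only if $\sigma_0\ge0$, $\sigma_M\le0$ and, for all
$x$ and $t<M$,
\[
\sigma_{t+1}(x)=\sigma_t(x)-1\qquad\text{or}\qquad
\sigma_{t+1}(x)=\sigma_t(x)=\pm(k+1).
\]
Indeed, these conditions give a unique $t$ with $\sigma_t(x)=0$, and we take it
as $f(x)$. Finding such a sequence of good maps is a reachability problem in a
digraph with $M+1$ layers of at most $(2k+3)^n$ vertices each.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

Theorem~\ref{thm:main} follows from a grid, a shift and one exchange argument.
The only superexponential factor in the running time comes from remembering, for
each variable in the current room, one of $O(\log n)$ integer parts. Shorter
rooms would reduce this cost but put more variables on the walls. Whether
$\csp(\D_{2,k})$ can be solved in single-exponential time, as asked
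in~\cite{DJOO}, remains open. Theorem~\ref{thm:main} concerns time only, and our
sweep stores its tables. It would be interesting to find an equally short
algorithm that uses polynomial space.

\end{document}
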